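\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=3.2cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{remark}{Remark}

\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\oD}{\overline{\DD}}
\newcommand{\ovd}{\overline{\delta}}
\newcommand{\veps}{\varepsilon}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\Ree}{Re}

\title[The Bayart--Dorval criterion]{The Bayart--Dorval criterion on the polydisc: a short proof, and a counterexample on the Hardy space}
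\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bayart and Dorval have given a local criterion for a symbol of class $\cC^1$ on the closed polydisc to induce a bounded composition operator from $A^2_{\beta_1}(\DD^d)$ into $A^2_{\beta_2}(\DD^d)$. We give a short, self-contained proof of it for $\beta_1>-1$, based on the Schwarz--Pick inequality. Their statement also allows the domain to be the Hardy space, $\beta_1=-1$. We prove this case on the bidisc and show that it is false in general: for every $\beta_2$, there are counterexamples in all sufficiently large dimensions.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic self-map $\phi$ of the polydisc $\DD^d$ acts on holomorphic functions by $C_\phi f=f\circ\phi$. For $d=1$, Littlewood's theorem makes $C_\phi$ bounded on the Hardy space and on all the weighted Bergman spaces. For $d\ge2$ this fails even for polynomial symbols, and one looks for criteria under some boundary regularity of $\phi$. Such criteria, mostly for affine symbols or in dimensions two and three, can be found in \cite{Bay11,Bay26,KSZ08,Ko23}.

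Bayart and Dorval \cite[Theorem 3.1]{BD26} treat all dimensions and all $\cC^1$ symbols. For $\beta_1,\beta_2\geq-1$, not both equal to $-1$, they state that the continuity of $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is equivalent to volume estimates for certain sets attached to the contact points of $\phi$. Here $A^2_{-1}$ means $H^2$. Their proof uses a Julia--Carath\'eodory lemma in several variables and a covering built by induction on the number of coordinates touching the circle. For $\beta_1=-1$, it adds a passage to the limit in the weights. We know of no other proof; the same scheme is used for compactness in \cite{Do26}.

Our aim is to simplify this proof. The theorem cannot be obtained in the full range in which it is stated, because one of its implications is false for $\beta_1=-1$. Our results are the following.
\begin{itemize}
\item \emph{A short proof} (Theorem \ref{thm:main}). The criterion holds for all $d$, all $\beta_1>-1$ and all $\beta_2\ge-1$. For $\beta_1=-1$, the volume estimates are still necessary, and their local and global forms are still equivalent. The proof needs the Schwarz--Pick inequality and a single finite subcover.
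\item \emph{The bidisc} (Proposition \ref{prop:bidisc}). For $d=2$, the criterion holds in the whole range stated in \cite{BD26}.
\item \emph{Failure on the Hardy space} (Theorem \ref{thm:counter}). For $\beta_1=-1$, $\beta_2>-1$ and $d\geq7\beta_2+14$, the volume estimates do not imply continuity. The same holds for $\beta_1=\beta_2=-1$ and $d\ge4$, a case left open in \cite{BD26}.
\end{itemize}
Thus $\beta_1>-1$ is exactly the range in which the criterion is valid in every dimension. Its proof ends in Section \ref{sec:char} and does not depend on anything that follows. The step of \cite{BD26} which breaks down is identified at the end of the paper.

We borrow several ideas. Comparing the sets of \cite{BD26} with preimages of Carleson boxes is the strategy of that paper, and the easier of the two inclusions is proved as it is there. The Schwarz--Pick inequality was used by Kosi\'nski to compare $1-|z_k|$ with $1-|\phi_j(z)|$ near points where the Jacobian is invertible, in the proof of the rank theorem of \cite{Ko23}. We observe that, used on each partial derivative separately, it replaces the boundary analysis of \cite{BD26}. Lemma \ref{lem:carleson} is classical \cite{Ha75,Ja91}, and we include its proof. The counterexample starts from Carleson's quilts \cite{Ca74} and uses a reflection argument of Chalmoukis and Dayan \cite{CD24}. Our contribution there is to realize the quilts by a smooth holomorphic symbol. Numbered references to \cite{BD26} are to its revised version.

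\section{Preliminary results}

\subsection{Notation}
We write $\lambda_d$ for Lebesgue measure on $\RR^d$ and $dA$ for normalized area on $\DD$. For $\beta>-1$, $V_\beta$ is the product of $d$ copies of $(\beta+1)(1-|z|^2)^\beta dA(z)$, and $V_{-1}=\sigma_d$ is the Haar probability of $\TT^d$. All of them are regarded as measures on $\oD^d$. The norm of $A^2_\beta(\DD^d)$ is denoted by $\|\cdot\|_\beta$. For functions continuous on $\oD^d$, it is the norm of $L^2(V_\beta)$. We put $\hat z=z/|z|$ for $z\in\CC\setminus\{0\}$ and, for $\eta\in\TT^d$ and $\ovd\in(0,\infty)^d$,
$$S(\eta,\ovd)=\{u\in\oD^d:\ |u_j-\eta_j|<\delta_j,\ j=1,\dots,d\}.$$
The constants implied by $\lesssim$ and $\simeq$ never depend on $\eta$, on $\ovd$ or on test functions.

In Sections 2 and 3 we fix $\phi\in\cO(\DD^d,\DD^d)\cap\cC^1(\oD^d)$ and $\beta_1,\beta_2\geq-1$. Let $\xi\in\oD^d$ and $I\subset\{1,\dots,d\}$ be such that $|\phi_j(\xi)|=1$ for all $j\in I$. We call $(\xi,I)$ a \emph{contact pair}. It is \emph{maximal} if $|\phi_j(\xi)|<1$ for $j\notin I$. For $j\in I$, let $P_{j,\xi}=\{k:\ \partial_k\phi_j(\xi)\ne0\}$, and let $\pi_{j,\xi}(z)$ be obtained from $z$ by changing $z_k$ into $\hat z_k$ for all $k\in P_{j,\xi}$. For $\eta\in\TT^{|I|}$ and $\ovd\in(0,1)^{|I|}$, the set $E_I(\xi,\eta,\ovd)$ of \cite{BD26} consists of the $z\in\oD^d$ such that, for every $j\in I$,
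$$1-|z_k|\le\delta_j\ \text{ for all }k\in P_{j,\xi},\qquad\text{and}\qquad|\phi_j(\pi_{j,\xi}(z))-\eta_j|<\delta_j.$$
(In \cite{BD26}, the constraints on $|z_k|$ are grouped by taking a minimum over $j$.) If $I$ is empty, this set is $\oD^d$ and products over $I$ equal $1$.

\subsection{Two inequalities}
Since $\phi$ is $\cC^1$ on a compact convex set, there is $L$ such that $|\phi_j(z)-\phi_j(z')|\le L\max_k|z_k-z'_k|$. In particular,
\begin{equation}\label{eq:lip}
|\phi_j(z)-\phi_j(\pi_{j,\xi}(z))|\le L\max_{k\in P_{j,\xi}}(1-|z_k|).
\end{equation}
The Schwarz--Pick inequality in the variable $z_k$ gives
\begin{equation}\label{eq:SP}
(1-|z_k|^2)\,|\partial_k\phi_j(z)|\le1-|\phi_j(z)|^2
\end{equation}
on $\DD^d$, hence on $\oD^d$ by continuity.

\subsection{Carleson boxes}
Let $\mu$ be the image of $V_{\beta_2}$ under $\phi$. The \emph{box condition} is
\begin{equation}\tag{B}\label{B}
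\mu(S(\eta,\ovd))\lesssim\prod_{j=1}^d\delta_j^{2+\beta_1}\qquad\text{for all }\eta\in\TT^d,\ \ovd\in(0,\infty)^d.
\end{equation}

\begin{lemma}\label{lem:carleson}
If $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is bounded, then \eqref{B} holds. The converse is true when $\beta_1>-1$.
\end{lemma}

\begin{proof}
Put $\alpha=2+\beta_1$. The function $f(u)=\prod_j(1+\delta_j-\overline{\eta_j}u_j)^{-\alpha}$ is a multiple of a reproducing kernel, and $\|f\|_{\beta_1}^2=\prod_j((1+\delta_j)^2-1)^{-\alpha}\le\prod_j(2\delta_j)^{-\alpha}$. Since $|f|\geq\prod_j(2\delta_j)^{-\alpha}$ on $S(\eta,\ovd)$, we get $\mu(S(\eta,\ovd))\le\|C_\phi\|^2\prod_j(2\delta_j)^\alpha$.

Conversely, assume \eqref{B} with $\alpha>1$. The set $\{|u_j|=1\}$ is covered by $O(1/t)$ boxes of mass $O(t^\alpha)$, so $\mu$ is carried by $\DD^d$. For $h\in\cO(\DD)$ and $u\in\DD$, the sub-mean value inequality reads
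\begin{equation}\label{eq:mean}
(1-|u|)^2|h(u)|^2\le4\int_{|v-u|<(1-|u|)/2}|h(v)|^2\,dA(v).
\end{equation}
In this integral, $1-|v|\simeq1-|u|$ and $|u-\hat v|<2(1-|v|)$. Apply \eqref{eq:mean} in each variable to a polynomial $f$ and integrate with respect to $\mu$. Fubini's theorem gives
$$\|f\circ\phi\|_{\beta_2}^2=\int|f|^2d\mu\lesssim\int_{\DD^d}|f(v)|^2\,\frac{\mu\{u:\ |u_j-\hat v_j|<2(1-|v_j|)\ \forall j\}}{\prod_j(1-|v_j|)^2}\,dV_0(v)\lesssim\|f\|_{\beta_1}^2.$$
Polynomials are dense and point evaluations are continuous, so $C_\phi$ is bounded.
\end{proof}

\section{The characterization of continuity}\label{sec:char}

\subsection{The short proof}
The three assertions of \cite[Theorem 3.1]{BD26} are the following.
\begin{enumerate}[(a)]
\item $C_\phi:A^2_{\beta_1}(\DD^d)\to A^2_{\beta_2}(\DD^d)$ is bounded.
\item For each contact pair $(\xi,I)$ there is $C>0$ such that, for all $\eta\in\TT^{|I|}$ and $\ovd\in(0,1)^{|I|}$,
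$$V_{\beta_2}(E_I(\xi,\eta,\ovd))\le C\prod_{j\in I}\delta_j^{2+\beta_1}.$$
\item For each maximal contact pair $(\xi,I)$ there are $C>0$ and a neighbourhood $\cU$ of $\xi$ in $\oD^d$ such that, for all $\eta\in\TT^{|I|}$ and $\ovd\in(0,1)^{|I|}$,
$$V_{\beta_2}(E_I(\xi,\eta,\ovd)\cap\cU)\le C\prod_{j\in I}\delta_j^{2+\beta_1}.$$
\end{enumerate}

\begin{theorem}\label{thm:main}
For all $\beta_1,\beta_2\geq-1$, the conditions {\rm(b)}, {\rm(c)} and \eqref{B} are equivalent, and they follow from {\rm(a)}. If $\beta_1>-1$, they are equivalent to {\rm(a)}.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:carleson}, and since (b) obviously implies (c), two implications remain.

\smallskip
\noindent\eqref{B} $\Rightarrow$ (b). If $z\in E_I(\xi,\eta,\ovd)$, then \eqref{eq:lip} gives $|\phi_j(z)-\eta_j|<(1+L)\delta_j$ for $j\in I$. Apply \eqref{B} with these radii for $j\in I$, and with radius $3$ for $j\notin I$.

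\smallskip
\noindent(c) $\Rightarrow$ \eqref{B}. By compactness, it is enough to find, around each $\xi\in\oD^d$, a neighbourhood $\cU$ such that
\begin{equation}\label{eq:local}
V_{\beta_2}\big(\cU\cap\phi^{-1}(S(\eta,\ovd))\big)\lesssim\prod_{j=1}^d\delta_j^{2+\beta_1}.
\end{equation}
Let $I=\{j:\ |\phi_j(\xi)|=1\}$ and take $\cU$ from (c). Shrinking $\cU$, we find $c\in(0,1)$ such that, on $\cU$,
$$|\partial_k\phi_j|\geq c\quad(j\in I,\ k\in P_{j,\xi}),\qquad|\phi_j|\le1-c\quad(j\notin I).$$
Put $D=2(1+L)/c$ and shrink $\cU$ again, so that $|\phi_j-\phi_j(\xi)|<1/(2D)$ on $\cU$ for $j\in I$.

We may assume $\delta_j>c$ for $j\notin I$, since otherwise the set in \eqref{eq:local} is empty. We may also assume $D\delta_j<1$ for $j\in I$. Indeed, if this fails for some $j$, then replacing $(\eta_j,\delta_j)$ by $(\phi_j(\xi),1/(2D))$ decreases the right-hand side of \eqref{eq:local} and does not decrease the left-hand side.

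Now let $z\in\cU\cap\phi^{-1}(S(\eta,\ovd))$, $j\in I$ and $k\in P_{j,\xi}$. By \eqref{eq:SP},
$$1-|z_k|\le\frac2c\,(1-|\phi_j(z)|)<\frac{2\delta_j}c\le D\delta_j,$$
and then \eqref{eq:lip} gives $|\phi_j(\pi_{j,\xi}(z))-\eta_j|<\delta_j+2L\delta_j/c\le D\delta_j$. Hence $z\in E_I(\xi,\eta_I,D\ovd_I)\cap\cU$. By (c), the left-hand side of \eqref{eq:local} is at most $C\prod_{j\in I}(D\delta_j)^{2+\beta_1}$. As $\delta_j>c$ for $j\notin I$, this proves \eqref{eq:local}.
\end{proof}

\subsection{The Hardy space of the bidisc}
In dimension two, the remaining case is true. We use Carleson's embedding theorem \cite{Ca62}: if a positive measure $\nu$ on $\DD$ satisfies $\nu\{|u-\eta|<t\}\le Mt$ for all $\eta\in\TT$ and $t>0$, then $\int|h|^2d\nu\lesssim M\|h\|_{H^2}^2$, with an absolute constant.

\begin{proposition}\label{prop:bidisc}
If $d=2$ and $\beta_1=-1<\beta_2$, then \eqref{B} implies {\rm(a)}.
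\end{proposition}

\begin{proof}
For $F\in\cO(\DD^2)$ we have $\|F\|_{\beta_2}^2\lesssim|F(0)|^2+\sum_k\int(1-|z_k|^2)^2|\partial_kF|^2dV_{\beta_2}$. It suffices to check this on monomials, which are orthogonal for both sides. Take $F=f\circ\phi$ with $f$ a polynomial. The chain rule and \eqref{eq:SP} give
$$\|f\circ\phi\|_{\beta_2}^2\lesssim|f(\phi(0))|^2+\sum_{j=1}^2\int(1-|u_j|)^2|\partial_jf(u)|^2d\mu(u).$$
By symmetry, we only estimate the term $j=1$. For $v\in\DD\setminus\{0\}$, restrict $\mu$ to $\{|u_1-\hat v|<2(1-|v|)\}$ and let $\mu_v$ be the image of this restriction under $u\mapsto u_2$. By \eqref{B}, Carleson's theorem applies to $\mu_v$ with $M\lesssim1-|v|$. Using \eqref{eq:mean} in the first variable, we bound our term by a multiple of
$$\int_\DD\int_\DD|\partial_1f(v,u_2)|^2d\mu_v(u_2)\,dA(v)\lesssim\int_\DD(1-|v|)\,\|\partial_1f(v,\cdot)\|_{H^2}^2\,dA(v)\lesssim\|f\|_{-1}^2.\qedhere$$
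\end{proof}

\section{Boxes are not enough on the Hardy space}

\begin{theorem}\label{thm:counter}
Let $\beta_1=-1$. Assume either that $\beta_2=-1$ and $d\geq4$, or that $\beta_2>-1$ and $d\ge7\beta_2+14$. Then some $\phi\in\cO(\DD^d,\DD^d)\cap\cC^1(\oD^d)$ satisfies {\rm(b)} and {\rm(c)} but not {\rm(a)}.
\end{theorem}

By Theorem \ref{thm:main}, we need a symbol satisfying \eqref{B} whose composition operator is unbounded. We first build one with three nonzero coordinates, in which the quotients $\phi_1/\phi_3$ and $\phi_2/\phi_3$ run through a sequence of rescaled quilts.

Two classical results will be quoted. The first is Privalov's theorem \cite[Chapter III, \S13]{Zy}: a real function on $\TT$ with H\"older continuous derivative is the real part of a function in $\cO(\DD)\cap\cC^1(\oD)$. The second is Carleson's construction \cite{Ca74}, in the form stated in \cite[Section 5]{CD24}: for each $\veps>0$ there is a finite family $\mathcal R$ of dyadic rectangles in $[0,1)^2$, called a \emph{quilt}, such that
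$$\sum_{R\in\mathcal R}|R|=1,\qquad\Big|\bigcup_{R\in\mathcal R}R\Big|<\veps,\qquad\sum_{R\in\mathcal R,\ R\subset Q}|R|\le|Q|\ \text{ for every dyadic rectangle }Q.$$

\subsection{From quilts to curves}
Let $\Pi=\{s\in\CC:\ \Ree s>0\}$. For $a\in L^2([0,\infty)^2)$ and $s\in\Pi^2$, put $\cL a(s)=\int a(t)e^{-t_1s_1-t_2s_2}dt$.

\begin{lemma}\label{lem:curve}
For every $N>0$, there are a continuous curve $\gamma:[1,4]\to\Pi^2$ and a continuous, compactly supported function $a$ on $[0,\infty)^2$ such that
\begin{enumerate}[\rm(i)]
\item $\lambda_1\{x:\ |\gamma_j(x)-iy_j|<\delta_j,\ j=1,2\}\le109\,\delta_1\delta_2$ for all $y\in\RR^2$ and $\delta_1,\delta_2>0$;
\item $\int_2^3|\cL a(\gamma(x))|^2dx>N\|a\|_{L^2}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a quilt. For $R=I_1\times I_2\in\mathcal R$, let $s_R\in\Pi^2$ have coordinates $|I_j|+ix_j$, where $x_j$ is the midpoint of $I_j$. Let $\nu$ be the probability measure giving mass $|R|$ to $s_R$. If $|s_{R,j}-iy_j|<\delta_j$, then $I_j$ lies in one of the at most three dyadic intervals with length in $[\delta_j,2\delta_j)$ that meet $(y_j-\delta_j,y_j+\delta_j)$. Therefore
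\begin{equation}\label{eq:nu}
\nu\{s:\ |s_j-iy_j|<\delta_j,\ j=1,2\}\le36\,\delta_1\delta_2.
\end{equation}

Let $v$ be the Poisson extension, in each variable, of the indicator function of $\bigcup R$. Then $v(s_R)\geq c$ for all $R\in\mathcal R$, with an absolute constant $c>0$. Splitting the Fourier transform of the indicator function into its four quadrants, we get
$$v(s)=\cL a_1(s_1,s_2)+\cL a_2(\overline{s_1},s_2)+\cL a_3(s_1,\overline{s_2})+\cL a_4(\overline{s_1},\overline{s_2}),\qquad\|a_l\|_{L^2}^2\lesssim\veps.$$
One of the four terms has norm at least $c/4$ in $L^2(\nu)$. Replace $\nu$ by its image under the corresponding conjugation, which preserves \eqref{eq:nu}. If $\veps$ is small, we obtain $a$ with $\int|\cL a|^2d\nu>N\|a\|_{L^2}^2$. As $\nu$ has finite support, we may take $a$ continuous and compactly supported, by density.

Now take a step function $[1,4]\to\Pi^2$ whose distribution is $\nu$ on each of $[1,2]$, $[2,3]$ and $[3,4]$. Make it continuous by linear interpolation across the jumps, on a set of measure $t$. The real parts of its coordinates stay above some $c'>0$ independent of $t$, so the set in (i) is empty unless $\delta_1,\delta_2>c'$. Its measure is thus at most $(108+t/c'^2)\delta_1\delta_2$. Both conclusions hold for small $t$.
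\end{proof}

\subsection{From curves to holomorphic functions}
For $m\geq1$, let $\gamma_m=(\gamma_{1,m},\gamma_{2,m})$ and $a_m$ be given by Lemma \ref{lem:curve} with $N=m^3$. Fix $c_m>0$ so small that:
\begin{itemize}
\item $\Ree\gamma_{j,m}\ge2c_m$ and $a_m$ is supported in $[0,1/c_m]^2$;
\item (ii) remains true for every continuous curve whose coordinates are within $c_m$ of those of $\gamma_m$.
\end{itemize}
The map $x\mapsto-ix/(1-ix)$ sends $[1,4]$ injectively onto a proper circular arc which avoids $0$. By the theorems of Weierstrass and Runge, polynomials are dense in the continuous functions on this arc. Hence there are polynomials $q_{j,m}$, vanishing to order at least two at $0$, with
\begin{equation}\label{eq:runge}
\Big|q_{j,m}\Big(\frac{-ix}{1-ix}\Big)-\gamma_{j,m}(x)\Big|\le\frac{c_m}4,\qquad x\in[1,4],\ j=1,2.
\end{equation}
These data being fixed, we shall choose scales $r_m>0$ and set
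\begin{gather*}
\veps_m=m\,r_m^{3/2},\qquad\tau_m=c_m\veps_m,\qquad h_m(u_1,u_2)=\veps_m^2\sum_{n\in\ZZ_+^2}a_m(\veps_mn)\,u_1^{n_1}u_2^{n_2},\\
p_{j,m}(z)=\veps_m\,q_{j,m}\Big(\frac{1-z}{r_m+1-z}\Big),\qquad p_j=\sum_{m\ge1}p_{j,m}.
\end{gather*}
Note that $h_m$ is a polynomial of total degree at most $2/\tau_m$.

\begin{lemma}\label{lem:scales}
The $r_m\in(0,1/4)$ can be chosen so that, for $j=1,2$ and all $m$:
\begin{enumerate}[\rm(1)]
\item $p_j\in\cO(\DD)\cap\cC^1(\oD)$ and $|p_j(z)|\le\frac12|1-z|^{4/3}$ on $\oD$;
\item $|p_j(e^{ir_mx})-\veps_m\gamma_{j,m}(x)|\le\tau_m$, and hence $\Ree p_j(e^{ir_mx})\geq\tau_m$, for $x\in[1,4]$;
\item $4r_{m+1}\le\tau_m\le|1-e^{ir_m}|^{4/3}$ and $r_m^2\tau_m^{-5/4}\le2^{-m}$;
\item $\displaystyle\int_2^3\big|h_m\big(e^{-p_1(e^{ir_mx})},e^{-p_2(e^{ir_mx})}\big)\big|^2dx\geq\frac{m^3}{8\veps_m^2}\|h_m\|_{H^2}^2>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
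On $\oD$ we have $|r+1-z|\geq\max(r,|1-z|)$. So there is $K_m$, independent of the scales, such that
\begin{equation}\label{eq:pjm}
|p_{j,m}(z)|\le K_mr_m^{3/2}\min\Big(1,\frac{|1-z|}{r_m}\Big)^2\le K_mr_m^{1/6}|1-z|^{4/3},\qquad|p_{j,m}'(z)|\le K_mr_m^{1/2}.
\end{equation}
We choose the scales inductively. Once $r_1,\dots,r_{m-1}$ are fixed, each requirement below holds for all sufficiently small $r_m$.

For (1), we ask that $K_mr_m^{1/6}\le2^{-m-1}$.

For (2), observe that the terms $p_{j,l}(e^{ir_mx})$ with $l<m$ are $O(r_m^2)=o(\veps_m)$ as $r_m\to0$, by \eqref{eq:pjm}. Hence $\veps_m^{-1}\sum_{l\le m}p_{j,l}(e^{ir_mx})$ tends to $q_{j,m}(-ix/(1-ix))$, uniformly on $[1,4]$. We ask that the error be at most $c_m/4$. We also ask that $\sup|p_{j,m}|\le2^{-m-1}\tau_l$ for all $l<m$. At the end of the induction this gives $\sum_{l>m}|p_{j,l}|\le\tau_m/4$, and (2) follows from \eqref{eq:runge}.

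For (3), we ask that $4r_m\le\tau_{m-1}$ if $m\geq2$. The other two inequalities hold for small $r_m$, since $\tau_m$ and $r_m^2\tau_m^{-5/4}$ are fixed multiples of $r_m^{3/2}$ and $r_m^{1/8}$.

For (4), note that $h_m(e^{-\veps_ms_1},e^{-\veps_ms_2})$ and $\veps_m^{-2}\|h_m\|^2_{H^2}$ are Riemann sums for $\cL a_m(s)$ and $\|a_m\|_{L^2}^2$. We ask that $0<\veps_m^{-2}\|h_m\|_{H^2}^2\le2\|a_m\|_{L^2}^2$. We also ask that the first sum be within $\frac12m^{3/2}\|a_m\|_{L^2}$ of $\cL a_m(s)$ whenever $\max_j|s_j-\gamma_{j,m}(x)|\le c_m$ for some $x$. By (2) and the choice of $c_m$, inequality (ii) holds for the curve $x\mapsto\veps_m^{-1}(p_1,p_2)(e^{ir_mx})$. The triangle inequality in $L^2([2,3])$ then shows that the integral in (4) is at least $\frac14m^3\|a_m\|_{L^2}^2$.
\end{proof}

\subsection{A symbol in four variables}
From now on, implied constants do not depend on $m$. Let $J_m=[r_m,4r_m]$. By (3), $J_{m+1}$ lies strictly to the left of $J_m$. Fix a smooth function $b:\RR\to[0,1]$, supported in $[1,4]$ and equal to $1$ on $[2,3]$. For $\theta\in[-\pi,\pi]$, put
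$$g_0(\theta)=|1-e^{i\theta}|^{4/3},\qquad g(\theta)=g_0(\theta)-\sum_{m\geq1}b(\theta/r_m)\,\big(g_0(\theta)-\tau_m\big).$$
Thus $g=g_0$ outside the $J_m$, $\tau_m\le g\le g_0$ on $J_m$, and $g=\tau_m$ on $[2r_m,3r_m]$.

As a periodic function, $g$ is smooth away from $0$, and $|g^{(l)}(\theta)|\lesssim|\theta|^{4/3-l}$ for $l=0,1,2$. So $g'$ is H\"older continuous of order $1/3$, and there is $H\in\cO(\DD)\cap\cC^1(\oD)$ with $\Ree H(e^{i\theta})=g(\theta)$. Using (1) outside the $J_m$ and (2) on them, we get
\begin{equation}\label{eq:pos}
g(\theta)+\Ree p_j(e^{i\theta})\geq g(\theta)/2\geq0.
\end{equation}
Define $\psi=(\psi_1,\psi_2,\psi_3)$ on $\oD^4$ by
$$\psi_3(z)=z_1z_2z_3z_4\,e^{-H(z_1)-H(z_2)-H(z_3)},\qquad\psi_j(z)=\psi_3(z)\,e^{-p_j(z_1)}\quad(j=1,2).$$
By \eqref{eq:pos} and the maximum principle, $|\psi_j(z)|\le|z_1z_2z_3z_4|$ for $j=1,2,3$. In particular, $\psi\in\cO(\DD^4,\DD^3)\cap\cC^1(\oD^4)$.

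\begin{proposition}\label{prop:psi}
We have $\sigma_4(\psi^{-1}(S(\eta,\ovd)))\lesssim\delta_1\delta_2\delta_3$ for all $\eta\in\TT^3$ and $\ovd\in(0,\infty)^3$. However, the ratio $\|f\circ\psi\|_{H^2(\DD^4)}/\|f\|_{H^2(\DD^3)}$ is unbounded over the polynomials $f$.
\end{proposition}

\begin{proof}
For $\theta\in[-\pi,\pi)^3$, put $G(\theta)=g(\theta_1)+g(\theta_2)+g(\theta_3)$ and $\chi_j(\theta)=\exp(-G(\theta)-p_j(e^{i\theta_1}))$. At the point $(e^{i\theta},z_4)\in\TT^4$, we have $\psi=\zeta\cdot(\chi_1,\chi_2,e^{-G})$, where $\zeta=\psi_3/|\psi_3|$. For fixed $\theta$, the map $z_4\mapsto\zeta$ is a rotation, so we may integrate in $(\theta,\zeta)$. The condition $|\psi_3-\eta_3|<\delta_3$ forces $|\zeta-\eta_3|<2\delta_3$. The box estimate will therefore follow if we show that, for all $\eta\in\TT^2$, the set
$$X=\{\theta:\ |\chi_j(\theta)-\eta_j|<\delta_j,\ j=1,2\}$$
satisfies $\lambda_3(X)\lesssim\delta_1\delta_2$. Since $G$ and $p_j$ are bounded, \eqref{eq:pos} gives
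\begin{equation}\label{eq:depth}
G\le2(G+\Ree p_j)\lesssim1-|\chi_j|<\delta_j\qquad\text{on }X,\ j=1,2.
\end{equation}
Let $\Omega_m=J_m\times[-4r_m,4r_m]^2$ and $\Omega=\bigcup_m\Omega_m$.

\smallskip
\noindent\emph{Step 1: inside $\Omega$.} Let $\theta\in X\cap\Omega_m$, and write $p_j$ for $p_j(e^{i\theta_1})$. As $\Ree p_j>0$, \eqref{eq:depth} gives $|e^{-p_j}-\eta_j|\le|\chi_j-\eta_j|+G\lesssim\delta_j$. Write $\eta_j=e^{-iy_j}$ with $|y_j|\le\pi$. By (1), $|p_j-iy_j|\le\pi+2^{1/3}<2\pi$. Since $|1-e^{-s}|\gtrsim|s|$ for $|s|\le\pi+2^{1/3}$, we obtain $|p_j-iy_j|\lesssim\delta_j$. By (2),
$$|p_j-\veps_m\gamma_{j,m}(\theta_1/r_m)|\le\tau_m\le\Ree p_j\le|p_j-iy_j|.$$
Hence $|\gamma_{j,m}(\theta_1/r_m)-iy_j/\veps_m|\lesssim\delta_j/\veps_m$, and Lemma \ref{lem:curve}(i) yields
$$\lambda_3(X\cap\Omega_m)\lesssim r_m^3\,\delta_1\delta_2/\veps_m^2=\delta_1\delta_2/m^2.$$
These bounds are summable.

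\smallskip
\noindent\emph{Step 2: outside $\Omega$.} By \eqref{eq:depth}, $\lambda_3(X\setminus\Omega)\lesssim\delta_1\delta_2\int_{\Omega^c}G^{-2}d\lambda_3$, so we only need this integral to be finite. Let $\theta\notin\Omega$ and let $\theta_k$ be a coordinate of largest modulus.

If $\theta_k$ lies in no $J_m$, then $G(\theta)\gtrsim|\theta|^{4/3}$, and $|\theta|^{-8/3}$ is locally integrable in $\RR^3$.

If $\theta_k\in J_m$, then $\theta\in[-4r_m,4r_m]^3$. As $\theta\notin\Omega_m$, we have $\theta_1\notin J_m$ and $k\neq1$. Therefore $G(\theta)\geq\tau_m+g(\theta_1)$. Either $\theta_1$ lies in no $J_l$, and $g(\theta_1)\simeq|\theta_1|^{4/3}$; or it lies in some $J_l$ with $l>m$, and $|\theta_1|\le4r_{m+1}\le\tau_m<1$. In both cases $G(\theta)\gtrsim\tau_m+|\theta_1|^{4/3}$. By (3), these points contribute at most a multiple of
$$r_m^2\int_\RR\frac{dt}{(\tau_m+|t|^{4/3})^2}\simeq r_m^2\tau_m^{-5/4}\le2^{-m}.$$
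This completes the proof of the box estimate.

\smallskip
\noindent\emph{Step 3: unboundedness.} Let $\ell=\lfloor2/\tau_m\rfloor$ and $f_m(u)=u_3^\ell\,h_m(u_1/u_3,u_2/u_3)$. This is a polynomial with the same $H^2$ norm as $h_m$, and
$$f_m\circ\psi=\psi_3^\ell\;h_m\big(e^{-p_1(z_1)},e^{-p_2(z_1)}\big).$$
For $\theta\in[2r_m,3r_m]^3$ and $z_4\in\TT$, we have $|\psi_3|^\ell=e^{-3\tau_m\ell}\geq e^{-6}$. Integrating over this set and using (4), we find
$$\|f_m\circ\psi\|_{H^2}^2\gtrsim r_m^3\,\frac{m^3}{\veps_m^2}\,\|f_m\|_{H^2}^2=m\,\|f_m\|_{H^2}^2.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
Adding unused variables and zero coordinates to a map preserves both the box estimate and the unboundedness, because a box containing a point with $u_j=0$ has $\delta_j>1$. So Proposition \ref{prop:psi} settles the case $\beta_2=-1$.

Let now $\beta=\beta_2>-1$. Let $k$ be the least integer greater than $7(1+\beta)$, and define $\kappa\geq2$ by $7(1+\beta)+2/\kappa=k$. Take $H_0\in\cO(\DD)\cap\cC^1(\oD)$ with $\Ree H_0(y)=|1-y|^\kappa$ on $\TT$, and put $\varphi(y)=ye^{-H_0(y)}$. Since $|\varphi(y)|\le|y|$ and $\varphi$ is Lipschitz,
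$$1-|\varphi(y)|\simeq(1-|y|)+|1-\hat y|^\kappa.$$
On $\DD^7$, define
$$w(z)=z_1z_2z_3z_4z_5\,\varphi(z_6)\varphi(z_7),\qquad\Phi(z)=\big(\psi(z_1,\dots,z_4),w(z),\dots,w(z)\big),$$
with $k+1$ copies of $w$. The quantity $1-|w|$ is comparable to the largest of the corresponding quantities for the seven factors. Hence
\begin{equation}\label{eq:w}
V_\beta\{|w|>1-t\}\simeq t^{5(1+\beta)}\,t^{2(1+\beta+1/\kappa)}=t^k,\qquad0<t\le1.
\end{equation}
The map $\Phi$ has $7$ variables and $k+4$ coordinates, and both numbers are at most $7\beta+14$. It remains to prove the box estimate and the unboundedness for $\Phi$.

\smallskip
\noindent\emph{The box estimate.} Let $\Phi(z)\in S(\eta,\ovd)$ and $t=\min(\delta_4,\dots,\delta_{k+4})$. Then $|w(z)|>1-t$, a condition which does not involve the arguments of $z_1,\dots,z_5$. Once all other variables are fixed, $\hat z_5$ is confined to an arc of length $O(t)$. Moreover, for $i\le4$ and $j\le3$, we have $1-|z_i|\le1-|\psi_j|<\delta_j$. As $\psi$ is Lipschitz,
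\begin{equation}\label{eq:radial}
|\psi_j(\hat z_1,\dots,\hat z_4)-\eta_j|\lesssim\delta_j,\qquad j=1,2,3.
\end{equation}
Integrate first in $\hat z_5$, then in $(\hat z_1,\dots,\hat z_4)$ using Proposition \ref{prop:psi}, and finally in the remaining variables using \eqref{eq:w}. This gives
$$V_\beta\big(\Phi^{-1}(S(\eta,\ovd))\big)\lesssim t\cdot\delta_1\delta_2\delta_3\cdot t^k\le\prod_{j=1}^{k+4}\delta_j.$$

\smallskip
\noindent\emph{Unboundedness.} Let $f$ be a polynomial in three variables. Let $F_n$ be $f(u_1,u_2,u_3)$ times the sum of all the monomials of degree $n$ in $u_4,\dots,u_{k+4}$. There are $D_n=\binom{n+k}k\simeq n^k$ such monomials, so
$$\|F_n\|_{H^2}^2=D_n\|f\|_{H^2}^2,\qquad F_n\circ\Phi=D_n\,w^n\,(f\circ\psi).$$
On the set $\{|w|>1-1/n\}$, with $n\geq2$, we have $|w|^{2n}\geq1/16$ and $|z_i|>1-1/n$ for $i\le4$. This set is invariant under rotations of $z_1,\dots,z_4$, and $f\circ\psi$ is continuous on $\oD^4$. So the mean of $|f\circ\psi|^2$ over it, with respect to $V_\beta$, tends to $\|f\circ\psi\|_{H^2}^2$. By \eqref{eq:w},
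$$\liminf_{n\to\infty}\frac{\|F_n\circ\Phi\|_\beta^2}{\|F_n\|_{H^2}^2}\gtrsim\frac{\|f\circ\psi\|_{H^2}^2}{\|f\|_{H^2}^2},$$
with a constant independent of $f$. The right-hand side is unbounded by Proposition \ref{prop:psi}. \qed

\begin{remark}
For $\beta_2=0$, the same proof works with $w=z_1\cdots z_5$ and $k=5$. It gives a counterexample from $H^2(\DD^9)$ into the unweighted Bergman space $A^2(\DD^9)$.
\end{remark}

\subsection{The passage to the limit}
The case $\beta_1=-1$ is treated in \cite{BD26} by letting the weight decrease to $-1$. This relies on \cite[Lemma 2.5]{BD26}, attributed there to \cite[Proposition 9.3]{Bay11}. That lemma asserts that the norm of $C_\phi$ is controlled by the constant in the box condition, uniformly in $\beta_1\in(-1,0]$.

The symbol $(\psi,0)$ shows that this is false for $d=4$. Indeed, put $t=\min(\delta_1,\delta_2,\delta_3,1)$. If $\psi(z)\in S(\eta,\ovd)$, then $1-|z_i|\le t$ for all $i$ and \eqref{eq:radial} holds. Hence, uniformly in $\beta\in(-1,0]$,
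$$V_\beta\big(\psi^{-1}(S(\eta,\ovd))\big)\lesssim(2t)^{4(1+\beta)}\,\delta_1\delta_2\delta_3\lesssim(\delta_1\delta_2\delta_3)^{2+\beta}.$$
A uniform bound for the norms on $A^2_\beta(\DD^4)$ would pass to the limit on polynomials and contradict Proposition \ref{prop:psi}.

Our examples do not contradict the results on $H^2(\DD^2)$ and $H^2(\DD^3)$ in \cite{Bay26,Ko23}, although their proofs use the same limiting principle. We have not decided the intermediate dimensions.

\begin{question}
Given $\beta_2>-1$, what is the least $d$ for which {\rm(c)} fails to imply {\rm(a)} when $\beta_1=-1$? By Proposition \ref{prop:bidisc} and Theorem \ref{thm:counter}, it lies between $3$ and $\lceil7\beta_2+14\rceil$.
\end{question}

\end{document}
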